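\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Divergence of the Cluster Expansion for Conditional Mutual Information of Quantum Gibbs States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle\thispagestyle{empty}

\begin{abstract}
We prove the conjecture of Kato and Kuwahara that no temperature is high enough to guarantee convergence of the cluster expansion of conditional mutual information. For the mixed-field Ising chain of length $L$, the expansion diverges once the inverse temperature exceeds a constant times $1/L$, and this order is optimal. For almost every nearest-neighbor interaction, the high-temperature series of the mutual information between the two halves of the infinite chain has radius of convergence zero. We also give commuting Hamiltonians on a ladder for which the entropy rate of one leg is infinitely differentiable but analytic at no temperature.
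\end{abstract}

\section{Main Results and Related Work} \label{I}

At high temperature, the free energy and the local expectations of a quantum spin system are given by expansions that converge uniformly in the size of the system; see~\cite{park,nr,fu}. Whether entropies of subsystems have such expansions is a more recent question, which arose in the study of Markov properties of Gibbs states~\cite{kkb,kk}.

We consider a chain $\Lambda$ of $L$ sites, each carrying the space $\mathbb{C}^q$ with $q \geq 2$. An {\em interaction} is a pair $\Phi=(u,v)$ of Hermitian matrices acting on one site and on two sites, respectively. Its Hamiltonian and its Gibbs state at inverse temperature $\beta$ are
$$
H=\sum_i u_i+\sum_i v_{i,i+1}, \qquad \rho=e^{-\beta H}/\Tr e^{-\beta H}.
$$
For $Y \subset \Lambda$, let $\rho_Y$ be the reduced state on $Y$ and let $S(Y)=-\Tr \rho_Y \log \rho_Y$. A {\em tripartition} is a division of $\Lambda$ into consecutive intervals $A,B,C$, with $A$ and $C$ nonempty. Its {\em conditional mutual information} is
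$$
I(A:C|B)=S(AB)+S(BC)-S(B)-S(ABC).
$$
When $B$ is empty, this is the mutual information of $A$ and $C$.

The {\em cluster expansion} of $I(A:C|B)$ is defined as follows. Write $H=\sum_\alpha h_\alpha$, replace each term $h_\alpha$ by $t_\alpha h_\alpha$, form the Taylor series of $I(A:C|B)$ in the variables $t_\alpha$ at the origin, and set all $t_\alpha=1$. Unless other terms are specified, the $h_\alpha$ are the $u_i$ and the $v_{i,i+1}$. Collecting monomials by total degree gives the Taylor series of $I(A:C|B)$ in $\beta$, which we call the {\em high-temperature series}. So if the cluster expansion converges absolutely at $\beta$, for any choice of terms, then the high-temperature series has radius of convergence at least $|\beta|$. In a fixed finite chain, absolute convergence does hold when
\begin{equation} \label{trivial}
|\beta| \sum_\alpha \|h_\alpha\| < \log 2
\end{equation}
(see Section~\ref{idea}), but this range of $\beta$ shrinks like $1/L$.

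Kuwahara, Kato and Brand\~ao~\cite{kkb} introduced this expansion and asserted that it converges above a temperature independent of the size of the system. Their proof was later found to be flawed~\cite{erratum}. Convergent expansions are known under commutativity hypotheses on the marginals~\cite{bcp,zg}. Kato and Kuwahara related the difficulty in the general case to the divergence of the Baker--Campbell--Hausdorff series, and proposed the following.

\begin{conj} \label{conjecture} {\rm \cite[Conjecture 3]{kk}} There is no fixed nonzero temperature at which the cluster expansion of the conditional mutual information is absolutely convergent.
\end{conj}

\noindent In view of (\ref{trivial}), this is a statement about large systems. It also cannot hold for every interaction, since a classical chain has $I(A:C|B)=0$ whenever $B$ is nonempty. We prove it for an explicit standard model, and then for almost every interaction.

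Let $n=|1\rangle\langle 1|$, $\sigma^+=|1\rangle\langle 0|$ and $X=\sigma^+ +(\sigma^+)^*$. Our first result concerns the {\em Ising interactions} $\Phi=(hn+\gamma X,\ \kappa\, n \otimes n)$, for which
\begin{equation} \label{ising}
H=h\sum_i n_i+\gamma \sum_i X_i+\kappa \sum_i n_i n_{i+1}.
\end{equation}
For $q=2$ this is the Ising chain in longitudinal and transverse fields.

\begin{thm} \label{explicit}
Let $h,\gamma,\kappa$ be nonzero real numbers and let $L \geq 5$. If
$$
|\beta h| > 4\pi/L,
$$
then for every tripartition, the cluster expansion of $I(A:C|B)$ in the terms $hn_i$, $\gamma X_i$, $\kappa n_in_{i+1}$ is not absolutely convergent.
\end{thm}

\noindent By (\ref{trivial}), the order $1/L$ is optimal. The theorem covers both single-site and macroscopic $A$ and $C$, at any separation. It extends to the Ising model on any graph containing a path of $L$ sites that runs through $A$, $B$ and $C$ in this order: setting $t_\alpha=0$ for all terms off the path exhibits the expansion for the chain as a subseries.

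Our second result does not depend on a splitting of the on-site term, and it includes the infinite chain. For $N>\ell \geq 0$, let $I_{N,\ell}(\beta)$ denote $I(A:C|B)$ for
$$
A=[-N+1,0], \qquad B=[1,\ell], \qquad C=[\ell+1,N].
$$
The coefficient of $\beta^m$ in $I_{N,\ell}$ is the same for all large $N$ (Lemma~\ref{stable}). We denote it by $I_\ell^{(m)}(\Phi)$, and we put $I_\ell(\beta)=\limsup_{N} I_{N,\ell}(\beta)$.

Let $\mathcal{V}$ be any real linear space of interactions that contains the Ising interactions, for instance the space of all interactions. Extend the three terms of (\ref{ising}) to a basis of $\mathcal{V}$. Let $\mathcal{Q}=[-1,1]^d$ be the unit cube in this basis, with normalized Lebesgue measure.

\begin{thm} \label{generic}
\begin{enumerate}
\item For every $r>0$, $L \geq 5$ and every tripartition, the set of $\Phi \in \mathcal{Q}$ for which the high-temperature series has radius of convergence greater than $r$ has measure at most $C_d/(rL)$, where $C_d$ depends only on $d$.
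\item For almost every $\Phi \in \mathcal{V}$, the following hold for every $\ell \geq 0$:
\begin{itemize}
\item[(a)] for each $\beta \neq 0$ and all sufficiently large $N$, the cluster expansion of $I_{N,\ell}(\beta)$ is not absolutely convergent;
\item[(b)] the series $\sum_m I_\ell^{(m)}(\Phi) \beta^m$ has radius of convergence zero;
\item[(c)] the function $I_\ell(\beta)$ is not analytic at $\beta=0$.
\end{itemize}
\end{enumerate}
\end{thm}

\noindent Taking $\ell=0$, we see that the mutual information between the two halves of a typical chain is singular at infinite temperature, although the free energy is analytic at every temperature~\cite{araki}. For every $\Phi$, the series in (b) is still an asymptotic expansion of $I_\ell$ (Lemma~\ref{asymptotic}). We do not determine the exceptional null set.

Our last result shows that the failure of analyticity need not be confined to $\beta=0$. Consider a Gibbs state on a two-leg ladder, and observe only the first leg. The {\em entropy rate} of that leg is the limit of $S(Y)/|Y|$, in the infinite-volume state, over growing intervals $Y$ of the leg. For a classical nearest-neighbor Hamiltonian, the leg is a hidden Markov chain with a positive transition matrix, and its entropy rate is analytic at every temperature by a theorem of Han and Marcus~\cite{hm}.

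\begin{thm} \label{nowhere}
There is an explicit family $H^\mu$, $\mu \in \mathbb{R}$, of translation-invariant Hamiltonians on a ladder, with commuting terms that act on neighboring rungs, whose first leg has an entropy rate $s_\mu(\beta)$ with the following properties. For every $\mu$, $s_\mu$ is infinitely differentiable on $(0,\infty)$. For almost every $\mu$, $s_\mu$ is analytic at no point of $(0,\infty)$.
\end{thm}

\noindent So the classical theorem has no quantum analog, even for commuting Hamiltonians.

None of this conflicts with the decay of conditional mutual information in $|B|$, which has been proved by other methods: for chains in~\cite{kb,kuwahara}, and at high temperature for arbitrary regions by Kim, Yang and Lee~\cite{kyl}. We know of no earlier proof of Conjecture~\ref{conjecture}.

Section~\ref{idea} sets up the complexified entropy and outlines the arguments. Theorems~\ref{explicit} and~\ref{generic} are proved in Sections~\ref{III} and~\ref{IV}. Section~\ref{V} recalls a fact about separately analytic functions, which is used in Section~\ref{VI} to prove Theorem~\ref{nowhere}.

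\section{The Main Idea of the Proofs} \label{idea}

For a complex matrix $K$ on the chain, let $Z=\Tr e^K$ and $R_Y=\Tr_{Y^c} e^K$, and put
\begin{equation} \label{complexS}
S(Y)=\log Z-Z^{-1}\Tr (R_Y \log R_Y).
\end{equation}
For $K=-\beta H$ this is the entropy defined above. If $\|K\|<\log 2$, then $\|e^K-1\|<1$. Normalized partial traces are unital contractions, so (\ref{complexS}), with principal logarithms, is holomorphic for such $K$. Under (\ref{trivial}), $I(A:C|B)$ is therefore holomorphic near the closed polydisc $\{|t_\alpha| \leq 1\}$, and its cluster expansion converges absolutely.

To go further we use a standard perturbation formula. For $E_1,\ldots,E_j \in \mathbb{C}$ such that no difference $E_r-E_{r'}$ lies in $2\pi i \mathbb{Z} \setminus \{0\}$, define
\begin{equation} \label{divided}
\mathcal{D}(E_1,\ldots,E_j)=\frac{1}{2\pi i}\oint \frac{(1+\omega)e^\omega \, d\omega}{\prod_{r=1}^j (e^\omega-e^{E_r})},
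\end{equation}
where the contour winds once around each $E_r$ and around no other pole. This function is holomorphic on its domain. It is the divided difference of $1+\log z$ at the points $e^{E_r}$, with the branch $E_r$ of the logarithm used at $e^{E_r}$.

\begin{lem} \label{cycles}
Let $D=\mathrm{diag}(e^{E_a})$, with all $E_a$ close to a common real number, and let $W$ be small. Then
\begin{multline*}
\Tr (D+W)\log (D+W)-\Tr D \log D\\
=\sum_{j \geq 1}\frac{1}{j}\sum_{a_1,\ldots,a_j} W_{a_1a_2}\cdots W_{a_ja_1}\, \mathcal{D}(E_{a_1},\ldots,E_{a_j}).
\end{multline*}
\end{lem}

\begin{proof}
The left side is the integral of $(2\pi i)^{-1} z \log z$ against $d\log\det(1-(z-D)^{-1}W)$ over a circle around the spectra. Integrate by parts, expand $-\log\det(1-M)=\sum_j \Tr M^j/j$, and substitute $z=e^\omega$.
\end{proof}

The proofs follow a common pattern.
\begin{enumerate}
\item[(I)] We complexify the parameters and isolate the part of the entropy in which $k$ spins flip together.
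\item[(II)] A perturbation of size $O(1/k)$ in the parameters makes two eigenvalues of the reduced state collide, while their logarithms differ by $2\pi i$.
\item[(III)] We show that the collision produces a singularity which no other term cancels.
\item[(IV)] We show that convergence, or analyticity, would give all these parts a common domain of holomorphy. This is impossible for large $k$.
\end{enumerate}
The main work is in (III). Collisions are harmless for the state of the whole chain, because $\log e^K=K$ continues to an entire function. They become singular only after a partial trace. The three theorems differ as follows.
\begin{itemize}
\item For Theorem~\ref{explicit}, the singularity is a pole. Its residue is governed by a Jordan block of a triangular matrix, which we compute exactly.
\item For Theorem~\ref{generic}, we use the same poles, and obtain (IV) from a growth inequality for polynomials. This way of passing from one divergent example to almost all is known from small divisor problems; see P\'erez-Marco~\cite{pm}.
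\item For Theorem~\ref{nowhere}, the reduced state splits into $2 \times 2$ blocks and the singularities are branch points. They accumulate at every temperature because the model has two frequencies whose ratio varies with $\beta$.
\end{itemize}

\section{Proof of Theorem~\ref{explicit}} \label{III}

In this section,
$$
K=x\sum_i n_i+g\sum_i X_i+J\sum_i n_in_{i+1}
$$
with complex $x,g,J$. Fix $k \geq 3$, and let
$$
x_k=2\pi i/k, \qquad \Delta=\{x: |x| \leq 2\pi/k\}, \qquad \zeta=q-1+e^x.
$$
Note that $\zeta \neq 0$ on $\Delta$.

Let $Y$ be a nonempty interval. We index matrices on $Y$ by configurations $a \in \{0,\ldots,q-1\}^Y$. Write $|a|$ for the number of $1$'s in $a$, and write $a<b$ if $b \neq a$ is obtained from $a$ by changing some $0$'s to $1$'s. At $g=0$, the matrix $R_Y$ is diagonal; call it $D$. Its entries have the form $\lambda_a=e^{E_a}$, where $E_a(x,J)$ is holomorphic near $\Delta \times \{0\}$ and
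\begin{equation} \label{Ea}
E_a(x,0)=|a|x+|Y^c|\log \zeta.
\end{equation}
The value of $Z$ at $g=0$ is $Z_0=\sum_a \lambda_a$. It equals $\zeta^L$ when $J=0$, so it does not vanish near $\Delta \times \{0\}$.

Let $R^+$ be the matrix obtained in place of $R_Y$ when each $gX_i$ in $K$ is replaced by $\sigma_i^+$. It has diagonal $D$, and an off-diagonal entry $R^+_{ba}$ can be nonzero only if $a<b$. For $a<b$ with $|b|-|a|=k$, define
\begin{equation} \label{T}
T_{ab}=\sum_{m \geq 0}\ \sum_{a<c_1<\cdots<c_m<b} \frac{R^+_{bc_m}R^+_{c_mc_{m-1}}\cdots R^+_{c_1a}}{(\lambda_a-\lambda_{c_1})\cdots(\lambda_a-\lambda_{c_m})},
\end{equation}
where the term with $m=0$ is $R^+_{ba}$. By (\ref{Ea}), $T_{ab}$ is holomorphic near $(x_k,0)$.

The first lemma locates the singularities of $f_Y(x,J)$, the coefficient of $g^{2k}$ in $S(Y)$.

\begin{lem} \label{polar}
The function $f_Y$ continues holomorphically to a neighborhood of $(\Delta \setminus \{\pm x_k\}) \times \{0\}$. Near $(x_k,0)$, it differs by a holomorphic function from
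\begin{equation} \label{polar-part}
-\frac{2\pi i}{Z_0}\sum_{a<b,\ |b|-|a|=k}\frac{T_{ab}^2}{\lambda_b-\lambda_a}.
\end{equation}
In particular, it is holomorphic near $(x_k,0)$ if $|Y|<k$.
\end{lem}

\begin{proof}
The Taylor coefficients in $g$ of $\log Z$ and $1/Z$ are holomorphic near $\Delta \times \{0\}$. Apply Lemma~\ref{cycles} with $W=R_Y-D$. The matrix $W$ is symmetric, its entries are entire in $(x,g,J)$, and it vanishes at $g=0$. Each $X_i$ changes the number of $1$'s by one. So if $|c'|>|c|$, then by the Dyson series
\begin{equation} \label{lowest}
W_{c'c}=g^{|c'|-|c|}\bigl(R^+_{c'c}+O(g)\bigr).
\end{equation}

It follows that only finitely many cycles $a_1,\ldots,a_j$ contribute up to order $g^{2k}$, and that along each of them $|a_r|$ varies by at most $k$. By (\ref{Ea}), the factor $\mathcal{D}$ of such a cycle is holomorphic near $(x,0)$ for every $x \in \Delta$, unless $x=\pm x_k$ and the variation is exactly $k$. This proves the first assertion.

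A cycle with variation $k$ has order at least $g^{2k}$, so it contributes to $f_Y$ only through its leading term, multiplied by $-1/Z_0$. By (\ref{lowest}), this term vanishes unless the cycle climbs along a chain from some $a$ to some $b>a$ with $|b|-|a|=k$, and then descends along a chain from $b$ to $a$. The configuration $a$ occurs once, so the $j$ cyclic rotations cancel the factor $1/j$.

For such a cycle, let $G(z)=\prod_c (z-\lambda_c)^{-1}$, the product being over its entries other than $a$ and $b$. Near $(x_k,0)$, these $\lambda_c$ stay away from $\lambda_a$ and $\lambda_b$, and their contribution to (\ref{divided}) is holomorphic. The contribution of $E_a$ and $E_b$ is
$$
\frac{(1+E_b)G(\lambda_b)-(1+E_a)G(\lambda_a)}{\lambda_b-\lambda_a}.
$$
With $E_b-2\pi i$ in place of $E_b$, this would be a divided difference of a single holomorphic function, and hence holomorphic. So, modulo holomorphic functions, $\mathcal{D}$ equals $2\pi i\, G(\lambda_a)/(\lambda_b-\lambda_a)$. Summing over the two chains and using the symmetry of $W$, we obtain (\ref{polar-part}).
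\end{proof}

Since $\partial_x(\lambda_b-\lambda_a) \neq 0$ at $(x_k,0)$, a holomorphic function that vanishes on the curve $\lambda_a=\lambda_b$ is divisible by $\lambda_b-\lambda_a$ near that point. So in (\ref{polar-part}) only the values of $T_{ab}$ on this curve matter. We now compute them when $Y$ is an initial interval.

Let $\Lambda=[1,L]$ and $Y=[1,m]$, with $k \leq m<L$. For a given $a$, let $p_s \lambda_a$, $s \in \{0,1\}$, be the part of $\lambda_a$ that comes from configurations of $Y^c$ with $n_{m+1}=s$. Thus $p_0+p_1=1$, and $p_1=e^x/\zeta$ when $J=0$. Let $r \in \{0,1\}$ be the value of $n_{m-k}$ in $a$, with $r=0$ if $m=k$, and put
$$
\eps_j^s=jx+(j-1+r+s)J.
$$

\begin{lem} \label{amplitude}
Let $a<b$ differ on a set $F$ of $k$ sites. On the curve $\lambda_a=\lambda_b$ near $(x_k,0)$, we have $T_{ab}=0$ unless $F=[m-k+1,m]$, and in that case
\begin{equation} \label{product}
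T_{ab}=\lambda_a\,\frac{p_0p_1(e^J-1)}{p_0+p_1e^J}\,\prod_{j=1}^k \frac{-J}{\eps_j^0\,\eps_j^1}.
\end{equation}
\end{lem}

\begin{proof}
Let $M$ be the restriction of $R^+$ to the configurations $c$ with $a \leq c \leq b$, which we identify with $\{0,1\}^F$. We call $a$ the bottom and $b$ the top. The conditions
\begin{equation} \label{almost}
\varphi_a=1, \qquad ((M-\lambda_a)\varphi)_c=0 \quad (c<b)
\end{equation}
determine $\varphi_c$ recursively for all $c<b$. Solving the recursion and comparing with (\ref{T}), we find that when $\lambda_a=\lambda_b$, every solution of (\ref{almost}) satisfies
\begin{equation} \label{jordan}
((M-\lambda_a)\varphi)_b=T_{ab}.
\end{equation}
In particular, $T_{ab}=0$ if $M$ has an eigenvector with eigenvalue $\lambda_a$ and bottom coordinate $1$.

Raising operators cannot undo a flip. So only those on $F$ contribute to $M$, and all other spins are frozen. This gives
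\begin{equation} \label{mixture}
M=\lambda_a\bigl(p_0\exp K_F^0+p_1\exp K_F^1\bigr).
\end{equation}
Here $K_F^s$ is the sum of $\sum_{i \in F}\sigma_i^+$ and the diagonal matrix that records the change in $x\sum n_i+J\sum n_in_{i+1}$ relative to $a$, when $n_{m+1}=s$.

Suppose first that $F \neq [m-k+1,m]$. Then $F$ has a connected component $F'$ that does not contain $m$. The part $K_{F'}$ of $K_F^s$ acting on $F'$ does not depend on $s$, so $M=\exp K_{F'} \otimes M''$, where $M''$ acts on fewer than $k$ sites. Near $(x_k,0)$, the bottom diagonal entry $0$ of the triangular matrix $K_{F'}$ differs from its other diagonal entries. The same is true of the bottom entry $\lambda_a$ of $M''$. Each of these matrices therefore has an eigenvector for its bottom entry, with bottom coordinate $1$. Their tensor product shows that $T_{ab}=0$.

Now let $F=[m-k+1,m]$. Define $K_0^s=rsJ$ and
\begin{equation} \label{blocks}
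K_j^s=\begin{pmatrix} K_{j-1}^0 & 0\\ 1 & K_{j-1}^1+x+sJ \end{pmatrix}, \qquad 1 \leq j \leq k.
\end{equation}
This matrix acts on the first $j$ sites of $F$, with blocks according to the state of the $j$-th site, and $K_k^s=K_F^s$. For $j \geq 1$, its bottom and top diagonal entries are $0$ and $\eps_j^s$, and both are simple eigenvalues. Let $\varphi_j$ be the column vector with $K_j^0\varphi_j=0$ and bottom coordinate $1$. Let $\psi_j$ be the row vector with $\psi_jK_j^1=\eps_j^1\psi_j$ and top coordinate $1$. Put $P_j=\psi_j\varphi_j$, so that $P_0=1$.

By (\ref{blocks}), $\varphi_j=(\varphi_{j-1},\chi)$ and $\psi_j=(\xi,\psi_{j-1})$, where
$$
\varphi_{j-1}+(K_{j-1}^1+x)\chi=0, \qquad \xi K_{j-1}^0+\psi_{j-1}=\eps_j^1\xi.
$$
Multiply the first equation by $\psi_{j-1}$ and the second by $\varphi_{j-1}$. Since $\eps_{j-1}^1+x=\eps_j^0$, this gives $\psi_{j-1}\chi=-P_{j-1}/\eps_j^0$ and $\xi\varphi_{j-1}=P_{j-1}/\eps_j^1$. Hence
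\begin{equation} \label{overlap}
P_j=P_{j-1}\Bigl(\frac{1}{\eps_j^1}-\frac{1}{\eps_j^0}\Bigr)=\frac{-J}{\eps_j^0\,\eps_j^1}\,P_{j-1}.
\end{equation}

Write $K'=K_{k-1}^0$, $K''=K_{k-1}^1+x$ and $\varrho=p_0+p_1e^J$. By (\ref{mixture}) and (\ref{blocks}),
$$
\frac{M}{\lambda_a}=\begin{pmatrix} e^{K'} & 0\\ \Gamma & \varrho e^{K''}\end{pmatrix}, \qquad \Gamma=\sum_s p_s\int_0^1 e^{\tau(K''+sJ)}e^{(1-\tau)K'}\,d\tau.
$$
The first block of a solution of (\ref{almost}) is $\varphi_{k-1}$. The condition $\lambda_a=\lambda_b$ reads $\varrho e^{\eps_k^0}=1$, so $\psi_{k-1}(\varrho e^{K''}-1)=0$. Applying $\psi_{k-1}$ to the second block of $(M-\lambda_a)\varphi$ and using (\ref{jordan}), we get
$$
\frac{T_{ab}}{\lambda_a}=\psi_{k-1}\Gamma\varphi_{k-1}=P_{k-1}\sum_s p_s\frac{e^{\eps_k^s}-1}{\eps_k^s}.
$$
The same condition gives $\sum_s p_s(e^{\eps_k^s}-1)=0$. So the last sum equals
$$
p_0\Bigl(\frac{1}{\varrho}-1\Bigr)\Bigl(\frac{1}{\eps_k^0}-\frac{1}{\eps_k^1}\Bigr)=\frac{p_0p_1(e^J-1)}{\varrho}\cdot\frac{-J}{\eps_k^0\,\eps_k^1}.
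$$
Together with (\ref{overlap}), this proves (\ref{product}).
\end{proof}

The next lemma combines the two preceding ones. It is also the basis of Theorem~\ref{generic}.

\begin{lem} \label{radius}
Let $A,B,C$ be a tripartition, let $k \geq 3$, and suppose that $|B|<k \leq \max(|AB|,|BC|)$. In the Taylor series of $I(A:C|B)$ at $x=g=J=0$, the coefficient of $g^{2k}J^{2k+2}$ is a power series in $x$ with radius of convergence exactly $2\pi/k$.
\end{lem}

\begin{proof}
By Lemma~\ref{polar}, this coefficient is holomorphic for $|x|<2\pi/k$. We show that it has a pole at $x_k$.

Suppose that $|AB| \geq k$, and take $Y=AB$. In (\ref{polar-part}), replace each $T_{ab}$ by the value given in Lemma~\ref{amplitude}. The right side of (\ref{product}) is
$$
(-1)^k\lambda_a\,\frac{p_0p_1}{(k!)^2x^{2k}}\,J^{k+1}+O(J^{k+2}).
$$
At $J=0$ we have $\lambda_b-\lambda_a=\lambda_a(e^{kx}-1)$ and $p_0p_1=(q-1)e^x/\zeta^2$. Moreover, the sum of $\lambda_a/Z_0$ over the $a$ that vanish on the last $k$ sites of $Y$ is $\zeta^{-k}$. Therefore, modulo functions holomorphic at $x_k$, the coefficient of $g^{2k}J^{2k+2}$ in $S(AB)$ is
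\begin{equation} \label{pole}
-\frac{2\pi i\,(q-1)^2e^{2x}}{(k!)^4\,x^{4k}\,\zeta^{k+4}\,(e^{kx}-1)}.
\end{equation}
This function has a simple pole at $x_k$, and it does not depend on $|AB|$ or $L$.

By reflection, $S(BC)$ contributes the same function (\ref{pole}) if $|BC| \geq k$. Intervals with fewer than $k$ sites, including $B$, contribute no pole. Neither does $S(ABC)=\log Z-Z^{-1}\Tr Ke^K$. So the polar part for $I(A:C|B)$ is that of (\ref{pole}), taken once or twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Take $k=\max(|AB|,|BC|)$. Then $k>|B|$ and $k \geq L/2$, so $k \geq 3$. Suppose that the cluster expansion converges absolutely. Collecting its monomials by their degrees in the three kinds of terms, we see that the Taylor series in $(x,g,J)$ converges absolutely at $-\beta(h,\gamma,\kappa)$. Since $\beta\gamma$ and $\beta\kappa$ are nonzero, the coefficient of $g^{2k}J^{2k+2}$ converges at $x=-\beta h$. Lemma~\ref{radius} gives $|\beta h| \leq 2\pi/k \leq 4\pi/L$, contrary to the hypothesis.
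\end{proof}

\section{Proof of Theorem~\ref{generic}} \label{IV}

Since $I(A:C|B)$ is a real analytic function of $\beta\Phi$ near zero, its coefficient of $\beta^m$ is a real homogeneous polynomial of degree $m$ in $\Phi$. We begin with the usual linked cluster property.

\begin{lem} \label{stable}
The part of the Taylor series of $I_{N,\ell}$ that has degree at most $m$ in $v$ is the same for all $N>\max(m,\ell)$.
\end{lem}

\begin{proof}
Consider a monomial of the cluster expansion, and set $t_\alpha=0$ for the bonds that do not occur in it. The state is then a product over the intervals joined by the remaining bonds, and $I(A:C|B)$ is a sum over these intervals. An interval contributes zero unless it meets both $A$ and $C$. So the monomial occurs only if all its terms lie in one interval containing the sites $0$ and $\ell+1$, and then its coefficient depends only on that interval. With at most $m$ bonds, the interval lies in $[-m+1,m]$.
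\end{proof}

The next lemma turns convergence on a set of positive measure into convergence on a polydisc. Put $c_d=1/(4d(1+\sqrt2)^d)$.

\begin{lem} \label{remez}
Let $P_m$, $m \geq 0$, be real homogeneous polynomials on $\mathbb{R}^d$, with $P_m$ of degree $m$. Suppose that $\sum_m P_m(\Phi)\beta^m$ has radius of convergence greater than $r$ for all $\Phi$ in a subset of $\mathcal{Q}$ of measure greater than $\delta>0$. Then $\sum_m P_m$ converges locally uniformly on the polydisc of radius $c_d\delta r$ in $\mathbb{C}^d$.
\end{lem}

\begin{proof}
For some $M$, the closed set
$$
E=\{\Phi \in \mathcal{Q}: |P_m(\Phi)| \leq Mr^{-m} \mbox{ for all } m\}
$$
has measure greater than $\delta$. The Remez inequality of Brudnyi and Ganzburg~\cite{bg} states that a real polynomial $P$ of degree at most $m$ satisfies $\sup_{\mathcal{Q}}|P| \leq (4d/\delta)^m\sup_E|P|$. By Bernstein's inequality in each variable, the supremum of $|P|$ on the unit polydisc is at most $(1+\sqrt2)^{dm}\sup_{\mathcal{Q}}|P|$. Hence $|P_m| \leq M(c_d\delta r)^{-m}$ on the unit polydisc, and the lemma follows by homogeneity.
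\end{proof}

To pass from the series to the function, we need a remainder estimate that is uniform in $N$.

\begin{lem} \label{asymptotic}
For every $\Phi$, $\ell$ and $m$, there exist $C,\beta_1>0$ such that for all $N>\max(m,\ell)$ and all real $|\beta| \leq \beta_1$,
$$
\Bigl|I_{N,\ell}(\beta)-\sum_{j \leq m}I_\ell^{(j)}(\Phi)\beta^j\Bigr| \leq C|\beta|^{m+1}.
$$
\end{lem}

\begin{proof}
All bounds in this proof are uniform in $N$. Call an operator {\em local} if it has bounded norm and is supported within a bounded distance of the origin. Let $H_Y$ be the sum of the terms of $H$ supported in $Y$, and let $Z_Y$ be the trace of $e^{-\beta H_Y}$ on $Y$. We use two standard facts. Both hold for complex $\beta$ in a disc around zero that does not depend on $N$.
\begin{itemize}
\item[(i)] Gibbs expectations of local operators, in any interval, are holomorphic and bounded. So is $\log (Z_{YY'}/Z_YZ_{Y'})$ for adjacent intervals $Y,Y'$. This is the convergent expansion of~\cite{park,nr,fu}.
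\item[(ii)] If $H_0$ is a sum of terms of $H$ and $O$ is local, then $e^{\beta H_0}Oe^{-\beta H_0}$ is holomorphic and bounded, and each of its Taylor coefficients is local~\cite{araki}.
\end{itemize}
For $V=\sum_{j=1}^m\beta^jV_j$ with local Hermitian $V_j$, put
$$
\mathcal{E}(H_0,V)=e^{\beta H_0/2}\,e^{-\beta H_0+V}\,e^{\beta H_0/2}.
$$
Expand $e^{\beta H_0/2}e^{(-\beta H_0+V)/2}$ and $e^{(-\beta H_0+V)/2}e^{\beta H_0/2}$ in Dyson series. By (ii), their product $\mathcal{E}(H_0,V)$ is holomorphic and bounded, and equals $1$ at $\beta=0$. Its $j$-th Taylor coefficient is $V_j$ plus a local Hermitian operator determined by $H_0$ and $V_1,\ldots,V_{j-1}$.

Let $Y$ be $AB$, $BC$ or $B$. Write $H=H_0+U$, where $H_0=H_Y+H_{Y^c}$ and $U$ consists of at most two bond terms. For real $\beta$, define
$$
\mathbb{E}(O)=Z_{Y^c}^{-1}\Tr_{Y^c}\bigl(e^{-\beta H_{Y^c}/2}Oe^{-\beta H_{Y^c}/2}\bigr).
$$
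Then
$$
W:=e^{\beta H_Y/2}\,Z_Y\rho_Y\,e^{\beta H_Y/2}=\frac{Z_YZ_{Y^c}}{Z}\,\mathbb{E}\bigl(\mathcal{E}(H_0,-\beta U)\bigr).
$$
The map $\mathbb{E}$ is positive and unital, hence a contraction. It sends a local operator to a local operator whose entries are Gibbs expectations. So by (i),
$$
W=1+\sum_{j=1}^m\beta^jW_j+O(|\beta|^{m+1})
$$
in operator norm, with local Hermitian $W_j$. Choosing $V_1,\ldots,V_m$ successively, we obtain a polynomial $V_Y$, with local Hermitian coefficients supported in $Y$, such that $W=\mathcal{E}(H_Y,V_Y)+O(|\beta|^{m+1})$.

For small $\beta$ we have $\mathcal{E}(H_Y,V_Y) \geq 1/2$, so this additive error is also a multiplicative one. Conjugating by $e^{-\beta H_Y/2}$ gives
$$
(1-C|\beta|^{m+1})\,e^{-\beta H_Y+V_Y} \leq Z_Y\rho_Y \leq (1+C|\beta|^{m+1})\,e^{-\beta H_Y+V_Y}.
$$
Since the logarithm is operator monotone,
$$
\log\rho_Y=-\beta H_Y-\log Z_Y+V_Y+O(|\beta|^{m+1})
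$$
in operator norm. Consequently,
\begin{align*}
I_{N,\ell}(\beta)={}&-\beta\Tr\rho\,(H+H_B-H_{AB}-H_{BC})+\log\frac{Z_{AB}Z_{BC}}{Z\,Z_B}\\
&+\Tr\rho\,(V_B-V_{AB}-V_{BC})+O(|\beta|^{m+1}),
\end{align*}
where $H_B=V_B=0$ and $Z_B=1$ if $\ell=0$. The operator $H+H_B-H_{AB}-H_{BC}$ is $v_{0,1}$ if $\ell=0$, and zero otherwise. By (i), the sum of the three explicit terms is holomorphic and bounded on a fixed disc. Its Taylor polynomial of degree $m$ must be that of $I_{N,\ell}$, so the lemma follows from Cauchy's estimates and Lemma~\ref{stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
1. Suppose that the set has measure greater than $\delta>0$. By Lemma~\ref{remez}, the Taylor series of $I(A:C|B)$ in the coordinates of $\beta\Phi$ converges on the polydisc of radius $c_d\delta r$. Restrict it to the Ising interactions, and apply Lemma~\ref{radius} with $k=\max(|AB|,|BC|)$. This gives $c_d\delta r \leq 4\pi/L$, so we may take $C_d=4\pi/c_d$.

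2. There are countably many $\ell$, so we may fix one.

(a) The cluster expansion of $I_{N,\ell}$ is a subseries of that of $I_{N+1,\ell}$. So if (a) fails, there is a rational $r>0$ such that the high-temperature series of every $I_{N,\ell}$ has radius greater than $r$. By Part~1, the set of such $\Phi \in \mathcal{Q}$ is null. By scaling, the same holds in $\mathcal{V}$.

(b) Suppose that the radius is positive on a set of positive measure. By scaling and Lemma~\ref{remez}, $\sum_m I_\ell^{(m)}$ converges on a polydisc of some radius $r'>0$. Choose $k>\max(\ell,2,2\pi/r')$ and restrict to the Ising interactions. By Lemma~\ref{stable}, the coefficient of $g^{2k}J^{2k+2}$ is the same power series in $x$ as for $I_{N,\ell}$ with $N=2k+3$. By Lemma~\ref{radius}, its radius is $2\pi/k<r'$, a contradiction.

(c) By Lemma~\ref{asymptotic}, the series in (b) is an asymptotic expansion of $I_\ell$ at zero. If $I_\ell$ were analytic there, this would be its Taylor series, and it would converge.
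\end{proof}

\section{Separately Analytic Functions} \label{V}

The following lemma is a simple case of the theorems of Bernstein and Siciak on separate analyticity~\cite{siciak}. The proof is short, so we include it.

\begin{lem} \label{cross}
Let $\mathcal{I}$ be a compact real interval and let $\mathbb{D}$ be an open disc centered on the real axis. Let $F$ be bounded and continuous on $\mathcal{I} \times \mathbb{D}$, and holomorphic in its second variable. Suppose that $F(\cdot,z)$ extends holomorphically to a neighborhood of $\mathcal{I}$ for each $z$ in a subset of $\mathbb{D} \cap \mathbb{R}$ of positive length. Then for every disc $\mathbb{D}'$ with closure in $\mathbb{D}$, there is a complex neighborhood $\mathcal{U}$ of $\mathcal{I}$ such that $F$ extends holomorphically to $\mathcal{U} \times \mathbb{D}'$.
\end{lem}

\begin{proof}
The Chebyshev coefficients $F_m(z)$ of $F(\cdot,z)$ on $\mathcal{I}$ are holomorphic and uniformly bounded on $\mathbb{D}$. A continuous function extends holomorphically near $\mathcal{I}$ exactly when its Chebyshev coefficients decay exponentially. So there exist $M,\delta>0$ and a compact set $E \subset \mathbb{D} \cap \mathbb{R}$ of positive length on which $|F_m| \leq Me^{-\delta m}$ for all $m$.

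The set $E$ has positive capacity. Its harmonic measure in $\mathbb{D} \setminus E$ is therefore at least some $\vartheta>0$ on a circle in $\mathbb{D}$ that encloses $E$ and $\mathbb{D}'$. The two-constants theorem~\cite[Section 4.3]{ransford} and the maximum principle give $|F_m| \leq M'e^{-\vartheta\delta m}$ on $\mathbb{D}'$. Hence the Chebyshev series converges uniformly on $\mathcal{U} \times \mathbb{D}'$, where $\mathcal{U}$ is a sufficiently thin ellipse around $\mathcal{I}$.
\end{proof}

\section{Proof of Theorem~\ref{nowhere}} \label{VI}

Site $i$ of the first leg carries a classical label $f_i \in \{0,1,2\}$ and a qubit with Pauli matrices $\sigma_i^x,\sigma_i^z$. Site $i$ of the second leg carries two classical spins $y_i,y_i' \in \{\pm1\}$. Let $\chi_i=\mathbf{1}\{f_if_{i+1}=0\}$ and
$$
(a_0,c_0)=(1,0), \qquad (a_1,c_1)=(3/5,4/5), \qquad (a_2,c_2)=(4/5,3/5).
$$
Define
\begin{align*}
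H^\mu={}&-\sum_i\bigl(a_{f_i}\sigma_i^z+c_{f_i}y_{i-1}y_i\sigma_i^x\bigr)\\
&-\sum_i\bigl(\mu\mathbf{1}\{f_i=0\}+\chi_iy_i+(1-\chi_i)y_i'\bigr).
\end{align*}
Each bracket acts on two neighboring rungs. The brackets commute, because each qubit occurs in only one of them. Put
$$
t=\tanh\beta, \qquad z=\frac{2}{2+e^{\beta\mu}}, \qquad \tau_f=\tfrac12(1+ta_f\sigma^z).
$$

Since $a_f^2+c_f^2=1$, the trace over a qubit gives $2\cosh\beta$ for all values of the classical variables. The sum over $(y_i,y_i')$ gives $4\cosh\beta$ for either value of $\chi_i$. The Gibbs state therefore has the following description. The labels are independent, with probabilities $1-z$, $z/2$, $z/2$. Given the labels, the $y_i$ are independent with means $t\chi_i$. Given all classical variables, the qubits are independent, in the states $\tau_{f_i}+\frac12tc_{f_i}y_{i-1}y_i\sigma^x$.

Given the labels, distinct maximal runs of nonzero labels involve disjoint sets of spins $y_i$. For one run, the two spins at the ends have mean $t$ and the others have mean zero. So a product of the $y_{i-1}y_i$ over a subset of the run has mean zero, unless the subset is empty or is the whole run. The qubits of a run with labels $w \in \{1,2\}^k$ are thus in the state
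$$
\rho_w=\bigotimes_{i=1}^k\tau_{w_i}+t^2\bigotimes_{i=1}^k\bigl(\tfrac12tc_{w_i}\sigma^x\bigr).
$$
Such runs occur with density $(1-z)^2(z/2)^k$. The incomplete runs at the ends of an interval contribute a bounded amount to its entropy. Writing $S(\cdot)$ also for the entropy of a density matrix, we obtain
\begin{equation} \label{rate}
s_\mu(\beta)=-(1-z)\log(1-z)-z\log(z/2)+(1-z)S(\tau_0)+(1-z)^2G(t,z),
\end{equation}
where
$$
G(t,z)=\sum_{k \geq 1}z^kG_k(t), \qquad G_k(t)=2^{-k}\sum_{w \in \{1,2\}^k}S(\rho_w).
$$
All terms of (\ref{rate}) except the last are analytic, and $0 \leq G_k \leq k\log2$ on $(0,1)$.

For $f=1,2$, let
$$
\omega_f=\artanh(a_ft), \qquad d_f=\tfrac12\sqrt{1-a_f^2t^2}, \qquad \nu_f=\frac{tc_f}{2d_f}.
$$
Then $0<\nu_f<1$ for $0<t<1$. The matrix $\rho_w$ couples each basis vector $\varsigma \in \{\pm1\}^k$ only to $-\varsigma$, so it splits into the blocks
$$
d_w\begin{pmatrix} e^\Omega & \eta\\ \eta & e^{-\Omega}\end{pmatrix}, \qquad d_w=\prod_i d_{w_i}, \quad \eta=t^2\prod_i\nu_{w_i}, \quad \Omega=\sum_i\varsigma_i\omega_{w_i}.
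$$
The eigenvalues of a block are $d_w\sqrt{1-\eta^2}\,e^{\pm\theta}$, where
$$
\cosh\theta=u:=\frac{\cosh\Omega}{\sqrt{1-\eta^2}}.
$$
Its contribution to $S(\rho_w)$ is
\begin{equation} \label{block}
-2d_w\cosh\Omega\,\log\bigl(d_w\sqrt{1-\eta^2}\bigr)-2d_w\sqrt{1-\eta^2}\;\theta\sinh\theta.
\end{equation}

The first lemma gives each $G_k$ a complex neighborhood of width of order $1/k$.

\begin{lem} \label{thin}
For every compact interval $\mathcal{I} \subset (0,1)$, there exist $c,C>0$ such that each $G_k$ extends holomorphically to the $(c/k)$-neighborhood of $\mathcal{I}$, and $|G_k| \leq Ck$ there.
\end{lem}

\begin{proof}
For small $c$, every block has $|\Im\Omega| \leq 1$ on this neighborhood, and $|\eta|$ is bounded by a constant less than $1$. Hence $|\arg u| \leq 1+\pi/4<\pi$. As a function of $u$, $\theta\sinh\theta$ is holomorphic off $(-\infty,-1]$ and is $O((1+|u|)\log(2+|u|))$. So (\ref{block}) is holomorphic and is $O(k|d_w|\cosh\Re\Omega)$. Finally, the sum of $2|d_w|\cosh\Re\Omega$ over the blocks of $\rho_w$ is the sum of the absolute values of the entries of $\bigotimes_i\tau_{w_i}$, which is at most $(1+C/k)^k$.
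\end{proof}

The second lemma shows that no fixed neighborhood works for all $k$.

\begin{lem} \label{branch}
There is no disc $\mathcal{U}$, centered at a point of $(0,1)$, to which all the $G_k$ extend holomorphically.
\end{lem}

\begin{proof}
Suppose that $\mathcal{U}$ is such a disc, with center $t_0$. The ratio $\alpha=\omega_2/\omega_1$ is not constant, since it tends to $4/3$ at $t=0$ and equals $\log3/\log2$ at $t=1$. Passing to a smaller disc, we may assume that $\alpha'(t_0) \neq 0$, that $\omega_f,d_f,\nu_f$ are holomorphic and nonzero near the closure of $\mathcal{U}$, and that on $\mathcal{U}$
$$
|t|<1, \qquad |\nu_f| \leq \nu<1, \qquad \Re\omega_2 \geq c>0.
$$
Thus $0<|\eta| \leq \nu^k$ for every block of $G_k$, and in (\ref{block}) only the factor $\theta\sinh\theta$ can be singular.

Choose coprime positive integers $k_1,k_2$, with $k=k_1+k_2 \to \infty$ and $k_1/k_2 \to \alpha(t_0)$. Choose real $t_1 \to t_0$ with $\alpha(t_1)=k_1/k_2$. The function
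$$
\Omega_*=k_1\omega_1-k_2\omega_2=k_2\omega_1(k_1/k_2-\alpha)
$$
vanishes at $t_1$. Its derivative there is of exact order $k$, and its second derivative is $O(k)$ on $\mathcal{U}$. So for large $k$, it maps a neighborhood of $t_1$ in $\mathcal{U}$ biholomorphically onto the disc of radius $4$. Let $Q$ be the part of this neighborhood where
$$
|\Re\Omega_*|<c/(2k), \qquad |\Im\Omega_*|<7/2.
$$
It is simply connected and meets the real axis in an interval.

We first show that only one kind of block can be singular in $Q$. Any block of $G_k$ has $\Omega=j_1\omega_1+j_2\omega_2$, with integers satisfying $|j_1|+|j_2| \leq k$, and
\begin{equation} \label{factor}
u^2-1=\frac{(\sinh\Omega-i\eta)(\sinh\Omega+i\eta)}{1-\eta^2}.
\end{equation}
Suppose that $u=\pm1$ at some point of $Q$. Then $|\Re\Omega| \leq |\sinh\Omega| \leq \nu^k$ at that point. Taking real parts in
$$
(k_1j_2+k_2j_1)\,\omega_2=k_1\Omega-j_1\Omega_*
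$$
gives $|k_1j_2+k_2j_1|\,c \leq k\nu^k+c/2<c$ for large $k$. So $k_1j_2+k_2j_1=0$. By coprimality, $(j_1,j_2)$ is $(0,0)$ or $\pm(k_1,-k_2)$.

For all other blocks, $u$ omits $\pm1$ on $Q$, so $\theta=\arcosh u$ continues holomorphically from the real axis to $Q$. The blocks with $(j_1,j_2)=(0,0)$ have $\theta=\artanh\eta$, which is also holomorphic. The remaining blocks come from words with exactly $k_1$ ones and $k_2$ twos. There is at least one of them, and they all give the same function (\ref{block}), with $\Omega=\Omega_*$.

Since $G_k$ is holomorphic on $Q$, the function $\theta\sinh\theta$ of these blocks must extend holomorphically to $Q$. Then
$$
\Psi=\theta^2=(\theta\sinh\theta)^2/(u^2-1)
$$
extends meromorphically. The function $\mathcal{C}(\Psi)=\cosh\sqrt\Psi$ is entire, and $\mathcal{C}\circ\Psi=u$ by the identity theorem. As $u$ is locally bounded, $\Psi$ has no poles. But $\mathcal{C}'$ vanishes wherever $\mathcal{C}=-1$. Hence every zero of $u+1$ in $Q$ is a multiple zero.

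On the other hand, on the circle $|\Omega_*-i\pi|=c/(4k)$ we have $|\sinh\Omega_*| \geq c/(8k)>|\eta|$ for large $k$. By Rouch\'e's theorem, $\sinh\Omega_*-i\eta$ has exactly one zero inside this circle, and that zero is simple. At this point $\sinh\Omega_*+i\eta=2i\eta \neq 0$, and $u$ is close to $-1$. By (\ref{factor}), it is a simple zero of $u+1$ in $Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nowhere}]
By Lemma~\ref{thin} and Cauchy's estimates, the $m$-th derivative of $G_k$ is $O(k^{m+1})$ on compact subsets of $(0,1)$. So $G$ is infinitely differentiable on $(0,1)^2$, and by (\ref{rate}) each $s_\mu$ is infinitely differentiable on $(0,\infty)$.

Suppose that the second assertion fails. Then there is a compact interval $\mathcal{I} \subset (0,\infty)$ with rational endpoints such that
$$
F(\beta,\mu)=G\bigl(\tanh\beta,\ 2/(2+e^{\beta\mu})\bigr)
$$
extends holomorphically in $\beta$ near $\mathcal{I}$, for a set of $\mu$ of positive measure. (This set is measurable, being characterized by the decay of Chebyshev coefficients.) Let $\mu_0$ be a density point of the set. For $\beta \in \mathcal{I}$ and $\mu$ in a small complex disc around $\mu_0$, $|z|$ is bounded by a constant less than $1$. So Lemma~\ref{cross} applies, and $F$ is jointly analytic near $\mathcal{I} \times \{\mu_0\}$.

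The map $(\beta,\mu) \mapsto (t,z)$ is a local analytic diffeomorphism for $\beta>0$. Therefore $G$ is jointly analytic near some $(t_0,z_0) \in (0,1)^2$. Apply Lemma~\ref{cross} again, this time to $G$, with a small interval around $t_0$ and the disc $\{|z|<(1+z_0)/2\}$. It shows that $G$ extends holomorphically to a neighborhood of $(t_0,0)$ in $\mathbb{C}^2$. Its Taylor coefficients in $z$, which are the $G_k$, then all extend to a common disc around $t_0$. This contradicts Lemma~\ref{branch}.
\end{proof}

\end{document}
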